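\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\Vav}{V_{\rm av}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\title{Revivals and Fractalisation for All Well-Posed\\ Boundary Conditions in the Linear Schr\"odinger Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the linear Schr\"odinger equation on a bounded interval, with any two homogeneous linear boundary conditions and any finite complex measure as potential. We determine exactly when the problem is well posed in $L^2$, and prove that every well-posed problem exhibits the Talbot effect. The solution operator is given explicitly up to a term which gains one derivative, and this gain is optimal. For square integrable potentials, the solution at rational times is a finite combination of shifted and reflected copies of the initial datum plus a continuous function. The correction vanishes at all rational times if and only if the boundary conditions are scale invariant and the potential is constant. Data of bounded variation with a jump retain a jump at rational times, become continuous at irrational times, and produce graphs of box dimension $3/2$ at almost all times. The results settle the question of ``dissipative'' revivals raised by Olver, Sheils and Smith.
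\end{abstract}

\section{Introduction}

The one-dimensional linear Schr\"odinger equation
\begin{equation}\label{se}
iu_t+u_{xx}=Vu
\end{equation}
describes a quantum particle in a potential $V$. When $V=0$ and the boundary conditions are periodic, its rough solutions are sensitive to the arithmetic nature of the time. This is the \emph{Talbot effect}, described by Berry and Klein \cite{Berry,BK}. At rational times the solution is a finite sum of translates of the initial datum, which is called a \emph{revival}. At irrational times, data of bounded variation become continuous, as Oskolkov proved \cite{Osk}, and Rodnianski \cite{Rod2} showed that the resulting graphs typically have upper box dimension $3/2$. The fractality of the density $|u|^2$ was established by Chousionis, Erdo\u{g}an and Tzirakis \cite{CET} for certain step functions, and by Ataei \cite{Ataei} for real data of bounded variation with a jump.

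Olver, Sheils and Smith \cite{OSS} proved that revivals persist when $V=0$ under the pseudoperiodic conditions
\begin{equation}\label{pp}
\beta_0u(t,0)=u(t,L),\qquad \beta_1u_x(t,0)=u_x(t,L),
\end{equation}
provided the zeros of the associated discriminant are real and simple. For other boundary conditions their computations suggested approximate revivals in some cases, decaying revivals in others, and none at all in an unstable example. They left open both the classification of these behaviours and the effect of a potential.

Several cases have since been treated. Boulton, Farmakis and Pelloni \cite{BFP1} gave a new proof of the pseudoperiodic theorem. They also obtained a \emph{weak} revival, that is, a revival up to a continuous term, for a one-parameter family of Robin conditions, and conjectured that this is generic for conditions which do not couple the endpoints. In \cite{BFP2} they proved weak revival for Dirichlet conditions on $(0,\pi)$, when $V$ is real and of bounded variation, or complex with $V\in H^2$ and $\|V\|_\infty<3/2$. For periodic conditions, potentials were considered by Rodnianski \cite{Rod1}, by Cho, Kim, Kim, Kwon and Seo \cite{Cho}, who allow $V\in H^r$ with $r>0$, and by Tran and Olver \cite{TO}, who allow $L^2$ data and real piecewise $C^2$ potentials.

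The goal of this paper is to remove all restrictions on the boundary conditions and, at the same time, to admit every finite complex measure $V$. We find that well-posedness is decided by one $2\times2$ matrix, and that it is the only hypothesis needed for the Talbot effect. Self-adjointness, stability, simplicity of the spectrum and smallness of $V$ play no role. We also prove a converse to the theorem of \cite{OSS}, by identifying the problems whose revivals are exact. The penultimate section revisits the examples of \cite{OSS} and shows that our hypotheses on the potential, and the regularity we obtain for the remainder, are sharp.

\section{The Linear Schr\"odinger Equation}

Let $V$ be a finite complex Borel measure on the open interval $(0,L)$. Functions in $L^1$ are regarded as measures, and we set $\Vav=V((0,L))/L$. If $u\in H^1(0,L)$ and $-u''+Vu\in L^2(0,L)$, then $u'$ has bounded variation, so the vectors
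\[
\bu=\bigl(u(0),\,u(L)\bigr)^T,\qquad \bu'=\bigl(u'(0),\,-u'(L)\bigr)^T
\]
are defined. Two independent homogeneous boundary conditions amount to the requirement $(\bu,\bu')\in\cL$, where $\cL\subset\CC^2\times\CC^2$ is a two-dimensional subspace. Let $Hu=-u''+Vu$ on the domain $D(H)$ of all such $u$ which meet this requirement. The initial-boundary value problem for \eqref{se} is \emph{well posed} if $-iH$ generates a strongly continuous semigroup $U(t)$ on $L^2(0,L)$. Its solution is then $u(t,\cdot)=U(t)u_0$.

The subspaces
\[
X=\{\mathbf a:(\mathbf a,\mathbf b)\in\cL\text{ for some }\mathbf b\},\qquad Y=\{\mathbf b:(0,\mathbf b)\in\cL\}
\]
have dimensions adding up to $2$. We call the conditions \emph{regular} if $X\cap Y=\{0\}$. In that case let $P$ be the projection onto $X$ along $Y$. The conditions then read
\begin{equation}\label{PM}
(I-P)\bu=0,\qquad P\bu'=M\bu,
\end{equation}
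for a unique matrix $M=PMP$. Parametrisations of this kind are standard for quantum graphs; see \cite{Hussein}, where similarity to self-adjoint operators is studied. The conditions are \emph{scale invariant} if $M=0$. Set
\[
S=2P-I,\qquad J=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad W=JS,
\]
so that $S^2=J^2=I$ and $SWS=JWJ=W^{-1}$. We call the conditions \emph{admissible} if they are regular and $W$ is diagonalisable with eigenvalues of modulus one. Since $\det W=1$ when $P$ has rank one, regular conditions are admissible precisely when
\begin{equation}\label{adm}
P\in\{0,I\},\qquad\text{or}\qquad \operatorname{rank}P=1\ \text{ and either }\ \tr W\in(-2,2)\ \text{ or }\ W=\pm I.
\end{equation}

For admissible conditions, let $\Lambda=\{k\in\RR:e^{ikL}\text{ is an eigenvalue of }W\}$. This set satisfies $\Lambda=-\Lambda$ and consists of one or two cosets of $(2\pi/L)\ZZ$, represented by $\Theta=\Lambda\cap(-\pi/L,\pi/L]$. Let $\Pi_k$ be the eigenprojection of $W$ for $e^{ikL}$, and $E_k$ its range. For a matrix $N$ write $\langle N\rangle=\sum_{\theta\in\Theta}\Pi_\theta N\Pi_\theta$. We identify a function $u$ on $(0,L)$ with its \emph{extension} $F=u^\sharp\colon\RR\to\CC^2$, defined by
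\begin{equation}\label{ext}
F(x)=\bigl(u(x),\,u(L-x)\bigr)^T\quad(0<x<L),\qquad F(x+L)=WF(x).
\end{equation}
Thus $u$ is recovered as the first component of $F$ on $(0,L)$.

Finally, let $\check V$ be the image of $V$ under $x\mapsto L-x$. Let $\nu$ be the image under $y\mapsto2y$ of the matrix-valued measure $L^{-1}\langle\diag(V,\check V)\,S\rangle$, and put
\begin{equation}\label{A}
\Omega=\Vav I+\frac4L\langle M\rangle,\qquad AF=\Omega F+\nu*F.
\end{equation}
We check in Section~\ref{images} that $\Omega$ and $A$ define bounded operators on $L^2(0,L)$. Both commute with the solution operator $U_0(t)$ of the problem having the same $P$, but $M=0$ and $V=0$.

\subsection{Revival at rational times}

Our main result describes the solution operator at all times.

\begin{thm}\label{main}
The problem is well posed if and only if the boundary conditions are admissible. In that case $U(t)$ extends to a group, and
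\begin{equation}\label{mainf}
U(t)=U_0(t)\,e^{-itA}+K(t),
\end{equation}
where $K(t)\colon L^2(0,L)\to H^1(0,L)$ is bounded, locally uniformly in $t\in\RR$.
\end{thm}

In the next three theorems the conditions are assumed admissible. As in \cite{OSS}, a time is \emph{rational} if $t=L^2p/(4\pi q)$ with integers $p$ and $q\ge1$. An \emph{elementary map} has the form $u\mapsto\chi_\cI(x)\,u(s\pm x)$, where $\cI$ is an interval and $u$ is taken to vanish outside $(0,L)$. A \emph{revival operator} is a finite linear combination of elementary maps.

\begin{thm}\label{rev}
Let $\cR(t)=e^{-it\Omega}U_0(t)$. At the rational time $t=L^2p/(4\pi q)$ this is the revival operator
\begin{equation}\label{revf}
\cR(t)F(x)=e^{-it\Omega}\sum_{\theta\in\Theta}\sum_{m=0}^{2q-1}g_m\,e^{it\theta^2+i\theta mL/(2q)}\,\Pi_\theta F\Bigl(x-2\theta t-\frac{mL}{2q}\Bigr),
\end{equation}
where $g_m=\frac1{2q}\sum_{n=0}^{2q-1}e^{i\pi(mn-pn^2)/q}$. At every time, the difference $U(t)u_0-\cR(t)u_0$
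\begin{itemize}
\item[(a)] lies in $H^1(0,L)$, if $u_0\in L^2$ and $V$ is a function of bounded variation, for instance $V=0$;
\item[(b)] is continuous on $[0,L]$, if $u_0\in L^2$ and $V\in L^2$;
\item[(c)] is continuous on $[0,L]$, if $u_0$ has bounded variation and $V$ has no atoms.
\end{itemize}
\end{thm}

We say that $t$ is a time of \emph{exact revival} if $U(t)$ itself is a revival operator.

\begin{thm}\label{exact}
(a) If $M=0$ and $V$ is constant, the times of exact revival are the rational times. In every other case they are contained in a discrete subgroup of $\RR$.

(b) Suppose that $V=0$ and $M\ne0$. If there is an exact revival at some time $t\neq0$, then $P=I$, $MJ=-JM$, and $U(t)$ is the identity.
\end{thm}

A function $u$ of bounded variation \emph{has a jump} if $u^\sharp$ has one. This means that $u$ has an interior jump or that $\bu\notin X$.

\begin{thm}\label{frac}
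Let $u_0$ have bounded variation, and let $V$ be any finite complex measure.
\begin{itemize}
\item[(a)] At rational times, $u(t,\cdot)$ has bounded variation, and has a jump if and only if $u_0$ has one.
\item[(b)] At irrational times, $u(t,\cdot)$ is continuous.
\item[(c)] Suppose that $u_0$ has a jump. Then, for almost every $t$, the graphs of $\Re u$, $\Im u$ and $|u|^2$ over every subinterval of $[0,L]$ have upper and lower box dimension $3/2$. The statement about the upper dimension remains true if one only assumes that $u_0^\sharp\notin H^s_{\rm loc}$ for all $s>1/2$.
\end{itemize}
\end{thm}

\begin{rmk}
The conditions \eqref{pp} are regular when $\beta_0+\beta_1\ne0$, and then $M=0$ and $\tr W=2(1+\beta_0\beta_1)/(\beta_0+\beta_1)$. The revival theorem of \cite{OSS} is the case $\tr W\in(-2,2)$, $V=0$. In the case $\tr W=\pm2$, excluded there, the spectrum of the free problem is still real, but the problem is ill posed in $L^2$ unless $\beta_0=\beta_1=\pm1$.
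\end{rmk}

\subsection{Solution representation --- method of images}\label{images}

Assume that the conditions are admissible. There is an inner product $(a,b)_0$ on $\CC^2$ for which $W$ is unitary. We use instead $(a,b)_0+(Ja,Jb)_0$, for which $J$, $W$ and $S=JW$ are all unitary. Note that $S\Pi_kS=\Pi_{-k}$.

Call a function or measure $F$ on $\RR$ \emph{symmetric} if $F(x+L)=WF(x)$ and $F(-x)=SF(x)$. Given the first relation, the second is equivalent to $F(L-x)=JF(x)$. Hence \eqref{ext} is an isomorphism from $L^2(0,L)$ onto the space $\cH$ of symmetric, locally square integrable functions, with $\|F\|^2=L^{-1}\int_0^L|F|^2dx$. Write $\cH^1=\cH\cap H^1_{\rm loc}(\RR)$. Since $e^{-ikx}\Pi_kF$ is $L$-periodic, we have
\[
F=\sum_{k\in\Lambda}e^{ikx}\widehat F(k),\qquad \widehat F(k)=\frac1L\int_{[0,L)}e^{-ikx}\,\Pi_kF\,dx\in E_k,\qquad \widehat F(-k)=S\widehat F(k).
\]
These relations characterise $\cH$, with $\|F\|^2=\sum|\widehat F(k)|^2$. Coefficients of a symmetric measure $m$ are defined in the same way, and $\|m\|_1$ denotes its total variation on $[0,L)$.

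Let $\cV$ be the matrix-valued measure which equals $2M\delta_0+\diag(V,\check V)$ on $[0,L)$ and satisfies $\cV(\cdot+L)=W\cV W^{-1}$. If $F\in\cH$ is continuous then $\cV F$ is symmetric, because $SM=M$. For $u\in H^1(0,L)$, the extension $F=u^\sharp$ is continuous exactly when $S\bu=\bu$. When $u'$ has bounded variation, the jump of $F'$ at $0$ is $(I+S)\bu'=2P\bu'$. Comparing with \eqref{PM}, we obtain
\[
D(H)=\{F\in\cH^1:-F''+\cV F\in\cH\},\qquad HF=-F''+\cV F.
\]
In particular, the operator $H_0$ corresponding to $\cV=0$ multiplies $\widehat F(k)$ by $k^2$. It is self-adjoint on $\cH$, and $U_0(t)$ multiplies $\widehat F(k)$ by $e^{-itk^2}$.

The matrix $\langle M\rangle$ is easily found. If $W$ has non-real eigenvalues, then $M=\frac12(\tr M)(I+S)$ and $\langle S\rangle=0$. Otherwise either $S=\pm I$ and $\langle M\rangle=\frac12(M+JMJ)$, or $S=\pm J$ and $\langle M\rangle=M=(\tr M)P$. Therefore
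\begin{equation}\label{Om}
\Omega=\Bigl(\Vav+\frac2L\tr M\Bigr)I+\beta J,\qquad
\beta=\begin{cases}\frac2L\tr(MJ),&SJ=JS,\\ 0,&SJ\neq JS.\end{cases}
\end{equation}
So $\Omega$ preserves $\cH$, with $J$ acting as the reflection $u(x)\mapsto u(L-x)$.

The operator $A$ multiplies $\widehat F(k)$ by the uniformly bounded matrices $A_k=\Omega+\int e^{-iky}\nu(dy)$, which preserve $E_k$. If $a\in E_k$ and $F=e^{ikx}a+e^{-ikx}Sa$, then $M(I+S)=2M$ gives
\begin{equation}\label{res}
\widehat{\cV F}(k)=\frac1L\,\Pi_k\int_{[0,L)}\cV(dx)\,\bigl(a+e^{-2ikx}Sa\bigr)=A_ka.
\end{equation}
The same $F$ arises from the pair $(-k,Sa)$. As $\cV F$ is symmetric, it follows that $A_{-k}Sa=SA_ka$. Thus $A$ is a bounded operator on $\cH$ and on $\cH^1$, and it commutes with $U_0(t)$.

\subsection{Ill-posed boundary conditions}\label{ill}

Here we prove that a well-posed problem has admissible conditions. The idea is to test the resolvent estimate on waves of high frequency. If $\|U(t)\|\le Ce^{\omega t}$, then there is $c>0$ such that
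\begin{equation}\label{HY}
\|(H-z)u\|_{L^2}\ge c\,(\Im z-\omega)\|u\|_{L^2},\qquad u\in D(H),\quad\Im z>\omega.
\end{equation}
For large real $\kappa$, the equations
\[
y_\pm(x)=e^{\pm i\kappa x}+\int_{(0,x)}\frac{\sin\kappa(x-s)}{\kappa}\,y_\pm(s)\,V(ds)
\]
can be solved by contraction in $C[0,L]$. The solutions satisfy $-y_\pm''+Vy_\pm=\kappa^2y_\pm$ and, uniformly,
\[
y_\pm=e^{\pm i\kappa x}+O(\kappa^{-1}),\qquad y_\pm'=\pm i\kappa e^{\pm i\kappa x}+O(1).
\]
We note for later use that $D(H)$ is always dense, since it contains $\phi y_+$ for all $\phi\in C_c^\infty(0,L)$, and $y_+$ has no zeros.

Let $\kappa\to\infty$ through $(2\pi/L)\ZZ$. For $\Phi\in C^2([0,L];\CC^2)$ put $u_\Phi=\Phi_1(x)y_+(x)+\Phi_2(L-x)y_-(x)$. Up to errors $O(\kappa^{-1})$, its boundary values $\bu_\Phi$ and $\bu_\Phi'/(i\kappa)$ are
\[
\mathbf a=\Phi(0)+J\Phi(L),\qquad\mathbf b=\Phi(0)-J\Phi(L).
\]
Suppose that $\mathbf a\in X$ and $\mathbf b\in Y$. Choose $\mathbf c$ with $(\mathbf a,\mathbf c)\in\cL$, so that $(\mathbf a,\mathbf c+i\kappa\mathbf b)\in\cL$. On affine functions $\Psi$, the map $\Psi\mapsto(\bu_\Psi,\bu'_\Psi/(i\kappa))$ converges to an isomorphism onto $\CC^4$. Hence there are affine $\Psi_\kappa=O(\kappa^{-1})$ such that $u_\kappa=u_{\Phi+\Psi_\kappa}$ has boundary values $(\mathbf a,\mathbf c+i\kappa\mathbf b)$, and so lies in $D(H)$. For fixed $w\in\CC$,
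\[
\frac{(H-\kappa^2-2\kappa w)u_\kappa}{2\kappa}=-(i\Phi_1'+w\Phi_1)(x)\,e^{i\kappa x}-(i\Phi_2'+w\Phi_2)(L-x)\,e^{-i\kappa x}+O(\kappa^{-1}).
\]
By \eqref{HY} and the Riemann--Lebesgue lemma, we obtain in the limit
\begin{equation}\label{lim}
\|i\Phi'+w\Phi\|_{L^2}\ge c\,\Im w\,\|\Phi\|_{L^2},\qquad\Im w>0.
\end{equation}

If $0\ne v\in X\cap Y$, then $\Phi=(L-x)e^{-\eta x}v$ and $w=i\eta$ violate \eqref{lim} as $\eta\to\infty$. So the conditions are regular, and \eqref{lim} applies whenever $\Phi(L)=W\Phi(0)$, because then $\mathbf a=2P\Phi(0)$ and $\mathbf b=2(I-P)\Phi(0)$.

If $W$ has an eigenvalue off the unit circle, then, being similar to $W^{-1}$, it has an eigenvalue $e^{iwL}$ with $\Im w>0$. With $v$ an eigenvector, $\Phi=e^{iwx}v$ violates \eqref{lim}.

If $W$ has a Jordan block, write $W=e^{i\xi L}(I+LN)$ with $\xi$ real and $N^2=0$, and choose $v$ with $Nv\ne0$. For $\Phi=e^{i\xi x}(I+xN)(\eta-N)v$ and $w=\xi+i\eta$ we have
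\[
i\Phi'+w\Phi=i\eta^2e^{i\xi x}(I+xN)v.
\]
Since $\|\Phi\|_{L^2}$ has a positive limit as $\eta\to0$, this again violates \eqref{lim}. Hence the conditions are admissible. \qed

\section{Analytic characterization of revivals}

The conditions are admissible from now on. The letter $C$ denotes constants independent of the frequency and of the functions being estimated.

\subsection{Shifts and reflections}\label{shifts}

For $\theta\in\Theta$ write $\Pi_\theta F=e^{i\theta x}g(x)$, with $g$ periodic. Galilean invariance, which was used for the same purpose in \cite{BFP1}, shows that the corresponding part of $U_0(t)F$ is
\begin{equation}\label{gal}
e^{i\theta x-it\theta^2}\bigl(e^{it\partial_x^2}g\bigr)(x-2\theta t).
\end{equation}
If $t=L^2p/(4\pi q)$, then $e^{it\partial_x^2}$ multiplies the $n$th Fourier coefficient of $g$ by
\[
e^{-i\pi pn^2/q}=\sum_{m=0}^{2q-1}g_me^{-i\pi mn/q}.
\]
Thus $e^{it\partial_x^2}g=\sum_mg_m\,g(\cdot-mL/(2q))$, and \eqref{revf} follows. For any matrix $N$ and any $s$, the first component of $NF(x-s)$ on $(0,L)$ is a combination of at most four elementary maps applied to $u$, with coefficients bounded by $C\|N\|$. Hence \eqref{revf} is a revival operator.

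We shall use two known facts about periodic functions $g$ of bounded variation.
\begin{itemize}
\item[(F1)] At every irrational time, $e^{it\partial_x^2}g$ is continuous \cite{Osk}.
\item[(F2)] For almost every $t$, it belongs to the H\"older class $C^s$ for all $s<1/2$ \cite{Rod2,CET}.
\end{itemize}
The null set in (F2) can be chosen independently of $g$. Indeed, $e^{it\partial_x^2}g$ is a constant plus the convolution of the measure $dg$ with the evolution of one fixed sawtooth function. By \eqref{gal}, both facts hold for $U_0(t)$. Combining (F1) with \eqref{revf}, we see that $U_0(t)F$ is continuous at all times if $F$ is continuous and locally of bounded variation.

The operator $e^{-itA}$ is convolution with a finite matrix-valued measure on $\RR$, namely the exponential of $-it(\Omega\delta_0+\nu)$ in the convolution algebra. Since $W$ is unitary, it preserves local bounded variation of symmetric functions, and also their continuity.

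\subsection{General boundary conditions and potentials}\label{proof}

To prove \eqref{mainf} we block diagonalise $H$ at high frequency. The reduction to invariant subspaces is a classical device of perturbation theory; see \cite{Kato}, and \cite{DM} for Hill operators. Our task is to show that the resulting change of basis differs from the identity by an operator which gains a whole derivative.

Let $\kappa\in\Lambda$ with $\kappa\ge1$. For a symmetric measure $m$ set
\[
Q_\kappa m=e^{i\kappa x}\widehat m(\kappa)+e^{-i\kappa x}\widehat m(-\kappa),\qquad
R_\kappa m=\sum_{k\ne\pm\kappa}\frac{e^{ikx}\,\widehat m(k)}{k^2-\kappa^2}\in\cH^1.
\]
Then $Q_\kappa R_\kappa=0$ and $(-\partial_x^2-\kappa^2)R_\kappa m=m-Q_\kappa m$. On the range $\cE_\kappa$ of $Q_\kappa$ we have $\|F\|\le\|F\|_\infty\le\sqrt2\|F\|$, and $Q_\kappa\cV F=AF$ by \eqref{res}.

\begin{lem}\label{kernel}
We have $\|R_\kappa m\|_\infty\le C\|m\|_1/\kappa$ and $\|(R_\kappa m)'\|_\infty\le C\|m\|_1$. Moreover, for every finite set of values of $\kappa$,
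\begin{equation}\label{sum}
\Bigl\|\sum_\kappa R_\kappa\cV Q_\kappa F\Bigr\|_{\cH^1}\le C\Bigl(\sum_\kappa\|Q_\kappa F\|^2\Bigr)^{1/2}.
\end{equation}
\end{lem}

\begin{proof}
We have $R_\kappa m(x)=\int_{[0,L)}r_\kappa(x-y)\,m(dy)$, where $r_\kappa(z)=L^{-1}\sum_{k\ne\pm\kappa}e^{ikz}\Pi_k/(k^2-\kappa^2)$. For $\xi\in\Lambda$, the function
\[
\sigma_\xi(z)=\frac1L\sum_{k\in\Lambda\setminus\{\xi\}}\frac{e^{i(k-\xi)z}}{k-\xi}\,\Pi_k
\]
depends only on the coset of $\xi$. It is bounded, since the sum over each coset is, up to a constant and a unimodular factor, a sawtooth series plus an absolutely convergent series. Partial fractions give, uniformly for almost all $z$,
\[
r_\kappa=\frac{e^{i\kappa z}\sigma_\kappa-e^{-i\kappa z}\sigma_{-\kappa}}{2\kappa}+O(\kappa^{-2}),\qquad
r_\kappa'=\frac i2\bigl(e^{i\kappa z}\sigma_\kappa+e^{-i\kappa z}\sigma_{-\kappa}\bigr)+O(\kappa^{-1}).
\]
The errors come from the omitted terms $k=\mp\kappa$. This proves the first two bounds.

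The $L^2$ part of \eqref{sum} follows from the first bound and the Cauchy--Schwarz inequality. For the derivative, write $\cV(dy)=v(y)\,|\cV|(dy)$ with $v$ bounded. By Minkowski's inequality it suffices to estimate, uniformly in $y$, the $L^2(0,L)$ norm in $x$ of
\[
\sum_\kappa r_\kappa'(x-y)\,b_\kappa,\qquad b_\kappa=v(y)(Q_\kappa F)(y),\qquad |b_\kappa|\le C\|Q_\kappa F\|.
\]
The terms $O(\kappa^{-1})$ are handled by Cauchy--Schwarz. In the other terms, let $\kappa$ run over one coset at a time. The bounded factor $\sigma_{\pm\kappa}(x-y)$ then comes out of the sum, and the functions $e^{\pm i\kappa x}$ are orthogonal on $(0,L)$. This gives \eqref{sum}.
\end{proof}

\begin{lem}\label{block}
For all large $\kappa\in\Lambda$ there are linear maps $Z_\kappa\colon\cE_\kappa\to\cH^1$ and $B_\kappa\colon\cE_\kappa\to\cE_\kappa$ such that $Q_\kappa Z_\kappa=0$, the map $T_\kappa=I+Z_\kappa$ takes values in $D(H)$, and
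\[
HT_\kappa=T_\kappa(\kappa^2+B_\kappa).
\]
For $F\in\cE_\kappa$,
\[
\|Z_\kappa F\|_\infty+\|(B_\kappa-A)F\|+\|Z_\kappa F+R_\kappa\cV F\|_{\cH^1}\le C\kappa^{-1}\|F\|.
\]
\end{lem}

\begin{proof}
Consider linear maps $Z$ from $\cE_\kappa$ into the continuous elements of $\cH$, the latter carrying the supremum norm. Set $B(Z)=Q_\kappa\cV(I+Z)$. By Lemma~\ref{kernel}, the map
\[
Z\longmapsto-R_\kappa\bigl(\cV(I+Z)-ZB(Z)\bigr)
\]
has size and Lipschitz constant $O(\kappa^{-1})$ on the ball $\|Z\|\le1$. For large $\kappa$ it has a fixed point $Z_\kappa=O(\kappa^{-1})$, and $Q_\kappa Z_\kappa=0$. Put $B_\kappa=B(Z_\kappa)$. Then
\[
(-\partial_x^2-\kappa^2)T_\kappa=-(I-Q_\kappa)(\cV T_\kappa-Z_\kappa B_\kappa)=-\cV T_\kappa+T_\kappa B_\kappa,
\]
which is the required identity. The remaining estimates follow from Lemma~\ref{kernel} and the formulas $B_\kappa-A=Q_\kappa\cV Z_\kappa$ and $Z_\kappa+R_\kappa\cV=-R_\kappa(\cV Z_\kappa-Z_\kappa B_\kappa)$.
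\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Necessity was shown in Section~\ref{ill}. For sufficiency, fix a large $\kappa_*$. By the two lemmas and Cauchy--Schwarz, $\sum_{\kappa\ge\kappa_*}Z_\kappa Q_\kappa$ converges strongly to a bounded operator $\cH\to\cH^1$. Its norm on $\cH$ is at most $C(\sum_{\kappa\ge\kappa_*}\kappa^{-2})^{1/2}$, which we may take to be at most $1/4$. Let $Q_*$ be the projection onto the finite-dimensional space $\cE_*$ of modes $|k|<\kappa_*$. As $D(H)$ is dense, there is a linear map $T_*\colon\cE_*\to D(H)$ with $\|T_*-I\|\le1/4$. Set
\[
T=T_*Q_*+\sum_{\kappa\ge\kappa_*}T_\kappa Q_\kappa.
\]
Then $T$ is invertible on $\cH$, and both $T-I$ and $T^{-1}-I=-(T-I)T^{-1}$ are bounded from $\cH$ to $\cH^1$. Define the bounded operator
\[
B=(T^{-1}HT_*-H_0)Q_*+\sum_{\kappa\ge\kappa_*}B_\kappa Q_\kappa.
\]
The identity $HTF=T(H_0+B)F$ holds when $F$ has finitely many modes. If $F\in D(H_0)$ has partial sums $F_n$, then $TF_n\to TF$ in $\cH^1$, and so uniformly. Passing to the limit in the sense of distributions shows that $TF\in D(H)$ and that the identity persists. Thus $H$ extends $T(H_0+B)T^{-1}$.

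For large $\lambda>0$, the operator $T(H_0+B)T^{-1}+\lambda$ is onto. Also $H+\lambda$ is injective, because $(H+\lambda)F=0$ implies $\widehat F(k)=-\widehat{\cV F}(k)/(k^2+\lambda)$, whence $\|F\|_\infty\le C\|F\|_\infty\sum_k(k^2+\lambda)^{-1}$. It follows that $H=T(H_0+B)T^{-1}$. Since $H_0$ is self-adjoint and $B$ is bounded, $G(t)=e^{-it(H_0+B)}$ is a strongly continuous group, and so is $U(t)=TG(t)T^{-1}$.

The following bounds are locally uniform in $t$. Each $\cE_\kappa$ with $\kappa\ge\kappa_*$ is invariant under $G(t)$, and on it
\[
G(t)-U_0(t)e^{-itA}=e^{-it\kappa^2}\bigl(e^{-itB_\kappa}-e^{-itA}\bigr)=O(\kappa^{-1}).
\]
Both $G(t)$ and $U_0(t)e^{-itA}$ map $\cE_*$ boundedly into $D(H_0)\subset\cH^1$. Hence $G(t)-U_0(t)e^{-itA}$ is bounded from $\cH$ to $\cH^1$. In particular $G(t)$ is bounded on $\cH^1$, and therefore
\[
U(t)-G(t)=(T-I)G(t)T^{-1}+G(t)(T^{-1}-I)
\]
is bounded from $\cH$ to $\cH^1$. This proves \eqref{mainf}, with $K(t)$ taking values in $\cH^1$.
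\end{proof}

\subsection{Rational and irrational times}

\begin{proof}[Proof of Theorem~\ref{rev}]
Formula \eqref{revf} was proved in Section~\ref{shifts}. By Theorem~\ref{main} it remains to examine $U_0(t)(e^{-itA}-e^{-it\Omega})u_0$. The multiplier of $e^{-itA}-e^{-it\Omega}$ has norm at most $C_t\|\int e^{-iky}\nu(dy)\|$. In case (a) this is $O(|k|^{-1})$, which gains a derivative. In case (b) it is square summable by Bessel's inequality, so the Fourier series in question converges absolutely.

In case (c), $\nu$ has no atoms. The measures without atoms form a closed ideal of the convolution algebra, so $e^{-itA}-e^{-it\Omega}$ is convolution with such a measure. As $u_0^\sharp$ is bounded with countably many discontinuities, the convolution is continuous by dominated convergence. It is also locally of bounded variation, so it remains continuous under $U_0(t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{frac}(a) and (b)]
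The function $e^{-itA}u_0$ has bounded variation, and $K(t)u_0\in\cH^1$ has bounded variation and no jump. So (b) follows from \eqref{mainf} and (F1). If $t$ is rational, then \eqref{mainf} and \eqref{revf} show that $U(t)$ preserves bounded variation, and preserves the absence of jumps. The same holds for its inverse $U(-t)$, which gives (a).
\end{proof}

\subsection{Exact revivals}

\begin{proof}[Proof of Theorem~\ref{exact}(a)]
Let $U(t)$ be a revival operator. If $t$ were irrational, $U(t)$ would send every step function to a continuous step function, that is, to a constant. This contradicts invertibility, so $t$ is rational. If $M=0$ and $V$ is constant, then $U(t)=\cR(t)$, and the first assertion follows.

In general, let $A'$ be defined as in \eqref{A}, with the same $\Omega$ but with $\nu$ replaced by its atomic part. We claim that
\begin{equation}\label{eq}
U(t)=U_0(t)e^{-itA'}
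\end{equation}
at every time of exact revival. The exponential $e^{-itA'}$ is convolution with a finite atomic measure. So the difference $D$ of the two sides of \eqref{eq} is a series $\sum c_j\tau_j$ of elementary maps with $\sum|c_j|<\infty$. For an interval $\cI$, the derivative of $D\chi_\cI$ is therefore an atomic measure. On the other hand, $e^{-itA}-e^{-itA'}$ is convolution with a measure without atoms, so $D\chi_\cI$ is continuous, as in the proof of Theorem~\ref{rev}(c). Hence $D\chi_\cI$ is a constant $c(\cI)$.

If $|\cI|\le L/(2n)$, the first $n$ terms of the series for $D\chi_\cI$ vanish on a set of measure at least $L/2$. Integrating over that set gives
\[
|c(\cI)|\le\frac{2|\cI|}{L}\sum_{j>n}|c_j|.
\]
By additivity this holds for all intervals. Letting $n\to\infty$ gives $D=0$, proving the claim.

Both sides of \eqref{eq} are strongly continuous groups, so the times at which it holds form a closed subgroup of $\RR$. If this subgroup is not discrete it is all of $\RR$, and $H=H_0+A'$. Then $D(H)=D(H_0)$, which forces $M=0$ and forbids atoms in $V$. Thus $A'=\Vav I$, so that $Vu=\Vav u$ for all test functions, and $V$ is constant.
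\end{proof}

\begin{proof}[Proof of Theorem~\ref{exact}(b)]
Now $V=0$, the time $t\ne0$ is rational, and \eqref{eq} reads $U(t)=e^{-it\Omega}U_0(t)$. An eigenfunction $F$ of $H$ with eigenvalue $\lambda$ satisfies
\[
(\lambda-k^2)\widehat F(k)=\frac2L\,\Pi_kMF(0),\qquad k\in\Lambda.
\]
If $MF(0)=0$, then $\lambda=k^2$ for some $k\in\Lambda$. Otherwise there is a coset $\Lambda'\subset\Lambda$ on which $a=\Pi_kMF(0)\ne0$. Comparing coefficients in $U(t)F=e^{-it\lambda}F$ then gives
\begin{equation}\label{star}
e^{-itk^2}e^{-it\Omega}a=e^{-it\lambda}a,\qquad k\in\Lambda'.
\end{equation}

We first show that $\Omega=0$. If not, then by \eqref{Om} it has an eigenvalue $\omega\ne0$ on some $E_\theta$. By Lemma~\ref{block}, as $\kappa\to\infty$ in the coset of $\theta$, the operator $H$ has eigenvalues $\lambda=\kappa^2+\omega_\kappa$ with $\omega_\kappa\to\omega$. For large $\kappa$ these are not squares of elements of $\Lambda$, so \eqref{star} applies. Taking $k\in\Theta$ there, we see that $e^{-it\lambda}$ lies in a fixed finite set. The function $e^{-itk^2}$ also takes finitely many values on $\Lambda$. Indeed, either $\Lambda=\Lambda'\cup(-\Lambda')$ and it is constant by \eqref{star}, or $\Lambda\subset(\pi/L)\ZZ$ and we use that $t$ is rational. Thus $e^{-it\omega_\kappa}$ takes finitely many values, and so $\omega_\kappa=\omega$ for large $\kappa$.

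Write $\kappa^2+\omega=z^2$ with $z=\kappa+\varepsilon$ and $0\neq\varepsilon\to0$. Then
\[
z=\tfrac12(\varepsilon+\omega/\varepsilon),\qquad e^{izL}=e^{i\theta L}e^{i\varepsilon L}.
\]
Substituting $e^{\pm izx}$ into the boundary conditions shows that, for $z\ne0$, the number $z^2$ is an eigenvalue exactly when $\sum_{j=-1}^1p_j(z)e^{ijzL}=0$. Here the $p_j$ are polynomials, not all zero because $H$ has a resolvent. The meromorphic function
\[
\varepsilon\longmapsto\sum_{j=-1}^1p_j\bigl(\tfrac12(\varepsilon+\omega/\varepsilon)\bigr)\,e^{ij\theta L}e^{ij\varepsilon L}
\]
therefore has zeros accumulating at $0$, and vanishes identically. This is impossible, since $1$ and $e^{\pm i\varepsilon L}$ are linearly independent over the rational functions. Hence $\Omega=0$.

In particular $\tr M=0$. If $P$ had rank at most one, we would get $M=(\tr M)P=0$. So $P=I$, and $\langle M\rangle=0$ says that $MJ=-JM$. Choose an integer $n\ge1$ and a vector $b$ with $Jb=(-1)^nb$ and $Mb\ne0$. With $\kappa=n\pi/L$, the function equal to $b\cos\kappa x+\kappa^{-1}Mb\sin\kappa x$ on $(0,L)$ defines an eigenfunction with eigenvalue $\kappa^2$. Since $JMb=(-1)^{n+1}Mb$, equation \eqref{star} holds for $k=(n\pm1)\pi/L$. So $\zeta=e^{-it\pi^2/L^2}$ satisfies $\zeta^{2n+1}=\zeta^{2n-1}=1$. Hence $\zeta=1$ and $U(t)=U_0(t)=I$.
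\end{proof}

\section{Fractalisation}

It remains to prove Theorem~\ref{frac}(c). We show that the energy of small increments is spread evenly in position and in phase. The use of second moments in time together with the Borel--Cantelli lemma follows the approach taken in \cite{Ataei} for the free equation on the circle, and the passage from $L^2$ to $L^1$ bounds is as in \cite{Rod2,CET}.

We need Ingham's upper inequality \cite{Ingham}: if the real numbers $\lambda_j$ are at least $d>0$ apart, then $\|\sum a_je^{i\lambda_jt}\|_{L^2(-\tau,\tau)}^2\le C_{d,\tau}\sum|a_j|^2$. Writing $a_j(t)=a_j(-\tau)+\int_{-\tau}^t\dot a_j$ and using Minkowski's inequality, we deduce
\begin{equation}\label{ing}
\Bigl\|\sum_ja_j(t)e^{i\lambda_jt}\Bigr\|_{L^2(-\tau,\tau)}\le C_{d,\tau}\Bigl(\sum_j\|a_j\|_{C^1[-\tau,\tau]}^2\Bigr)^{1/2}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{frac}(c)]
Fix $\tau$ and let $|t|\le\tau$. Put $F_0=u_0^\sharp$, and let $v(t,x)$ be the first component of $U_0(t)e^{-itA}F_0$. Then $u-v\in H^1\subset C^{1/2}$. By (F2), for almost every $t$ we have $u(t,\cdot)\in C^s$ for all $s<1/2$. Hence all three graphs have upper box dimension at most $3/2$ \cite[Corollary 11.2]{Falconer}.

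For the lower bound, let $\delta=2^{-j}$ and $\Delta f=f(\cdot+\delta)-f$. We have
\[
\Delta v=\sum_{k\in\Lambda}b_k(t)e^{ikx-itk^2},\qquad b_k(t)=(e^{ik\delta}-1)\bigl(e^{-itA_k}\widehat F_0(k)\bigr)_1.
\]
Bounded variation gives $|b_k|+|\dot b_k|\le Cm_k$, where $m_k=\min(\delta,|k|^{-1})$. For $a\in E_k$ we have $Sa=e^{ikL}Ja$, so the first component of the coefficient at $-k$ has the same modulus as the second component of the coefficient at $k$. Consequently
\[
\sigma:=\sum_k|b_k(t)|^2\ge c\,\|\Delta F_0\|^2.
\]
Fix $0<\varepsilon<1/4$, and call $\delta$ \emph{good} if $\|\Delta F_0\|^2\ge\delta^{1+\varepsilon}$. If $u_0$ has a jump, then $\|\Delta F_0\|^2\ge c\delta$, and all small $\delta$ are good. Under the weaker hypothesis infinitely many are good, since otherwise $F_0\in H^s_{\rm loc}$ for $s<(1+\varepsilon)/2$.

Let $0\le\phi\in C_c^\infty(0,L)$ be nonzero, and set $\widetilde\phi(h)=\int\phi\,e^{ihx}dx$. Expanding the squares,
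\begin{align*}
e_1&:=\int\phi\,|\Delta v|^2dx-\sigma\int\phi\,dx=\sum_{h\ne0}\widetilde\phi(h)\sum_kb_{k+h}\overline{b_k}\,e^{-it(2kh+h^2)},\\
e_2&:=\int\phi\,(\Delta v)^2dx=\sum_h\widetilde\phi(h)\sum_kb_kb_{h-k}\,e^{-it(2(k-h/2)^2+h^2/2)}.
\end{align*}
Here $h$ runs over $\Lambda+\Lambda$, a finite union of cosets, and $b_k=0$ for $k\notin\Lambda$. For each $h$, the frequencies in the first inner sum are separated, uniformly in $h$. The same is true in the second, once it is split into $k\ge h/2$ and $k<h/2$. By \eqref{ing} and Cauchy--Schwarz,
\[
\|e_1\|_{L^2(-\tau,\tau)}+\|e_2\|_{L^2(-\tau,\tau)}\le C\sum_h|\widetilde\phi(h)|\Bigl(\sum_km_k^4\Bigr)^{1/2}\le C\delta^{3/2}.
\]
By Chebyshev's inequality and Borel--Cantelli, for almost every $t$ we have $|e_1|+|e_2|\le\delta^{5/4}$ for all small dyadic $\delta$. We require this for a countable family of $\phi$, chosen so that every interval contains the support of one of them.

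Fix such a $t$. Along good $\delta$, both $e_1$ and $e_2$ are $o(\sigma)$, and $\int\phi\,|\Delta(u-v)|^2dx=O(\delta^2)=o(\sigma)$. Hence, for every $\zeta\in\CC$,
\begin{equation}\label{equi}
\frac1\sigma\int\phi\,|\Delta u|^2dx\to\int\phi\,dx,\qquad\frac1\sigma\int\phi\,\bigl(\Re\zeta\Delta u\bigr)^2dx\to\frac{|\zeta|^2}2\int\phi\,dx.
\end{equation}
Let $\cI$ be an interval. For $f=\Re u$ or $f=\Im u$, and $\phi$ supported in the interior of $\cI$, it follows that
\begin{equation}\label{low}
\int\phi\,|\Delta f|^2dx\ge c\,\sigma\qquad\text{for all small good }\delta.
\end{equation}
In particular $u(t,x_0)\ne0$ at some interior point $x_0$ of $\cI$. To treat $f=|u|^2$, put $\zeta=\overline{u(t,x_0)}$, and take $\phi$ supported in an open subinterval of $\cI$ on which $|\bar u-\zeta|\le|\zeta|/2$. For small $\delta$ we have $|\Delta f-2\Re\zeta\Delta u|\le|\zeta|\,|\Delta u|$ on the support of $\phi$. Since $\sqrt2>1$, \eqref{equi} and the triangle inequality give \eqref{low} in this case too.

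In each case $|\Delta f|\le C\delta^s$, so \eqref{low} implies $\int\phi\,|\Delta f|\,dx\ge c\,\delta^{1+\varepsilon-s}$. The left side is at most $C\delta$ times the sum of the oscillations of $f$ over the mesh intervals of length $\delta$ in $\cI$. It is therefore at most $C\delta^2N(\delta)$, where $N(\delta)$ counts the mesh squares meeting the graph over $\cI$. Thus $N(\delta)\ge c\,\delta^{-1-s+\varepsilon}$ for small good $\delta$. Dyadic scales suffice for computing box dimensions, so letting $s\to1/2$ and $\varepsilon\to0$ completes the proof.
\end{proof}

\section{The Talbot effect for particular boundary conditions}

\subsection{Robin boundary conditions}

Uncoupled conditions have $S=\diag(\pm1,\pm1)$ and are always admissible. Theorem~\ref{rev} therefore proves the conjecture of \cite{BFP1} for all of them. Its part (b) also removes the smallness and smoothness assumptions of \cite{BFP2}.

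Take $L=\pi$, $V=0$, and $u_x=hu$ at both endpoints, with $h\ne0$; this is the family studied in \cite{BFP1}. Here $P=I$, $M=\diag(h,-h)$ and $A=0$, while $U_0(\pi)u=u(\pi-\cdot)$. The eigenfunctions $y_n=\cos nx+(h/n)\sin nx$ have eigenvalues $n^2$, and so
\[
K(\pi)y_n=(-1)^n\frac{2h}n\sin nx.
\]
Thus $H^1$ cannot be replaced in Theorem~\ref{main} by $H^s$ for any $s>1$. The remaining eigenvalue is $-h^2$. When $h$ is an integer we get $U(2\pi)=I$, so the exception in Theorem~\ref{exact}(b) does occur.

\subsection{Unstable and energy decreasing boundary conditions}

The unstable example of \cite{OSS} can be solved for both $u_x(t,0)$ and $u_x(t,1)$, so it has $P=I$. It therefore exhibits both weak revival and fractalisation. In the computations of \cite{OSS} these are hidden by the growing modes, which belong to the remainder.

The energy decreasing example of \cite{OSS} is $u(t,0)=0$, $-4u_x(t,1)+iu(t,1)=0$, with $L=1$ and $V=0$. Here $P=\diag(0,1)$ and $M=-\frac i4P$, so $\Omega=-\frac i2I$ and
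\[
U(t)u_0-e^{-t/2}\,U_0(t)u_0\in H^1(0,1)\qquad\text{for all }u_0\in L^2.
\]
The operator $U_0(t)$ solves the Dirichlet--Neumann problem. So the jumps at a rational time are exactly those of that problem, multiplied by $e^{-t/2}$. This establishes dissipative revival in the weak sense. The stronger suggestion in \cite{OSS}, that the solution is a finite combination of scaled copies of the datum, fails at every $t\ne0$ by Theorem~\ref{exact}(b).

\subsection{Singular potentials}

Under Dirichlet conditions we have $\Lambda=(\pi/L)\ZZ$, and $A$ multiplies $\sin kx$ by $\Vav-d_k$, where $d_k=L^{-1}\int\cos2ky\,V(dy)$.

Let $V=\check V\in L^1\setminus L^2$ and $t\ne0$. Then $d_k\to0$ and $(d_k)\notin\ell^2$, so $e^{-itA}-e^{-it\Omega}$ is not a Hilbert--Schmidt operator. Every bounded operator from $L^2(0,L)$ to $C[0,L]$ is Hilbert--Schmidt, and this includes $K(t)$. By the closed graph theorem, $U(t)-\cR(t)$ cannot map $L^2$ into $C[0,L]$. Thus no larger Lebesgue class of potentials is allowed in Theorem~\ref{rev}(b).

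Next let $V=g\delta_{x_0}$, with $g\ne0$ real and $x_0/L$ irrational, and take $t=2L^2/\pi$, so that $U_0(t)=I$. With $\rho=tg/L$, the Jacobi--Anger expansion gives
\[
u(t,x)=e^{-i\rho}\sum_{m\in\ZZ}i^mJ_m(\rho)\,u_0^{\rm odd}(x+2mx_0)+K(t)u_0(x),
\]
where the $J_m$ are Bessel functions and $u_0^{\rm odd}$ is the odd $2L$-periodic extension. For $u_0=1$, the $m$th term jumps by $2|J_m(\rho)|$ at the points congruent to $-2mx_0$ modulo $L$. These points are distinct for distinct $m$, and $J_m(\rho)\neq0$ for large $|m|$. So the solution has a dense set of jumps, and is not a step function plus a continuous function. Atoms must therefore be excluded from Theorem~\ref{rev}(c), although Theorems~\ref{main} and~\ref{frac} allow them.

\section{Concluding remarks}

For the linear Schr\"odinger equation on an interval, the Talbot effect holds whenever the problem is well posed in $L^2$. The principal part $P$ of the boundary conditions decides well-posedness and fixes the shifts in \eqref{revf}. The lower order part $M$ and the mean of the potential rescale the copies and, when $\beta\ne0$, mix them with their reflections. Atoms of the potential can create infinitely many further copies.

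Two questions are not addressed here. For non-constant potentials, Theorem~\ref{exact} confines exact revivals to a discrete set of times, but does not say which potentials have any. Theorem~\ref{frac} concerns box dimension, and gives no lower bound beyond the trivial one for the Hausdorff dimension of the graphs.

\begin{thebibliography}{99}
\bibitem{Ataei} M. Ataei, Fractality of the Schr\"odinger density for rough data, arXiv:2608.22547.
\bibitem{Berry} M.~V. Berry, Quantum fractals in boxes, \emph{J. Phys. A} 29 (1996), 6617--6629.
\bibitem{BK} M.~V. Berry and S. Klein, Integer, fractional and fractal Talbot effects, \emph{J. Mod. Opt.} 43 (1996), 2139--2164.
\bibitem{BFP1} L. Boulton, G. Farmakis and B. Pelloni, Beyond periodic revivals for linear dispersive PDEs, \emph{Proc. R. Soc. A} 477 (2021), 20210241.
\bibitem{BFP2} L. Boulton, G. Farmakis and B. Pelloni, The phenomenon of revivals on complex potential Schr\"odinger's equation, \emph{Z. Anal. Anwend.} 43 (2024), 401--416.
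\bibitem{Cho} G. Cho, J. Kim, S. Kim, Y. Kwon and I. Seo, Quantum revivals and fractality for the Schr\"odinger equation, arXiv:2105.12510.
\bibitem{CET} V. Chousionis, M.~B. Erdo\u{g}an and N. Tzirakis, Fractal solutions of linear and nonlinear dispersive partial differential equations, \emph{Proc. London Math. Soc.} 110 (2015), 543--564.
\bibitem{DM} P. Djakov and B.~S. Mityagin, Instability zones of periodic 1-dimensional Schr\"odinger and Dirac operators, \emph{Russian Math. Surveys} 61 (2006), 663--766.
\bibitem{Falconer} K. Falconer, \emph{Fractal Geometry}, 2nd ed., Wiley, 2003.
\bibitem{Hussein} A. Hussein, Hidden symmetries in non-self-adjoint graphs, arXiv:2005.05470.
\bibitem{Ingham} A.~E. Ingham, Some trigonometrical inequalities with applications to the theory of series, \emph{Math. Z.} 41 (1936), 367--379.
\bibitem{Kato} T. Kato, \emph{Perturbation Theory for Linear Operators}, Springer, 1980.
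\bibitem{OSS} P.~J. Olver, N.~E. Sheils and D.~A. Smith, Revivals and fractalisation in the linear free space Schr\"odinger equation, \emph{Quart. Appl. Math.} 78 (2020), 161--192.
\bibitem{Osk} K.~I. Oskolkov, A class of I.~M. Vinogradov's series and its applications in harmonic analysis, in \emph{Progress in Approximation Theory}, Springer, 1992, 353--402.
\bibitem{Rod1} I. Rodnianski, Continued fractions and Schr\"odinger evolution, \emph{Contemp. Math.} 236 (1999), 311--323.
\bibitem{Rod2} I. Rodnianski, Fractal solutions of the Schr\"odinger equation, \emph{Contemp. Math.} 255 (2000), 181--187.
\bibitem{TO} D.-Q. Tran and P.~J. Olver, Continuous revival of the periodic Schr\"odinger equation with piecewise $C^2$ potentials, arXiv:2504.09397.
\end{thebibliography}

\end{document}
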